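# A pigeonhole proof of the sharp diameter bound for quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borthwick, Corsi and Jones proved a sharp upper bound for the spectral gap of a compact quantum graph in terms of its diameter and number of vertices. We give a half-page proof that uses only the pigeonhole principle and the Rayleigh quotient of one explicit function on the original graph. No graph surgery or reduction to pumpkin chains is needed. We also extend the bound to all eigenvalues and give a short proof of sharpness.

## 1. Introduction

Let $G$ be a connected metric graph with finitely many edges, each of finite positive length, and with $n\ge 2$ vertices. Loops and parallel edges are allowed. Write $d$ for the path metric, and put
$$
D=\max_{x,y\in G}d(x,y),\qquad D_V=\max_{x,y\text{ vertices}}d(x,y).
$$
Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-d^2/dx^2$ with standard (continuity and Kirchhoff) vertex conditions. The form domain $H^1(G)$ consists of the continuous functions on $G$ that are $H^1$ on each edge, and
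$$
\lambda_1=\min\Big\{\frac{\|f'\|^2}{\|f\|^2}\ :\ 0\ne f\in H^1(G),\ \int_G f=0\Big\},\tag{R}
$$
where $\|\cdot\|$ is the $L^2$ norm; see [2].

**Theorem 1** (Borthwick–Corsi–Jones [3, Theorem 1.1]).
$$
\lambda_1\le\Big(\frac{\pi n}{2D_V}\Big)^2
\qquad\text{and}\qquad
\lambda_1\le\Big(\frac{\pi (n+2)}{2D}\Big)^2 .
$$

### Previous work

Kennedy, Kurasov, Malenová and Mugnolo [5] showed that the diameter alone does not bound $\lambda_1$ from above. They proved $\lambda_1\le(\pi(n-1)/D_V)^2$ and $\lambda_1\le(\pi(n+1)/D)^2$. Theorem 1 improves these estimates, and [3] also shows that its first inequality is asymptotically sharp.

The only proof of Theorem 1 that I know of is the original one, which has three stages.

1. The graph is turned into a *pumpkin chain*, a path whose edges are replaced by bundles of parallel edges. This uses the surgery algorithm of [5, Lemma 5.4], presented in eight steps in [3]. It relies on the monotonicity of $\lambda_1$ under cutting pendants, shortening edges and identifying vertices.
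2. The problem on the chain is reduced to a weighted problem on an interval.
3. Two different test functions are estimated, and the smaller of the two bounds is maximised over the length of the longest pumpkin.

Luo's thesis [6] also studies diameter bounds through surgery and reduction to a Sturm–Liouville problem. For higher eigenvalues, upper bounds are known in terms of the diameter for trees [7], and in terms of the diameter and first Betti number for general graphs [4, Theorem 5.2].

### What is new

The main contribution is the proof of Theorem 1 in Section 2, which uses no spectral result other than (R). Stages 1 and 2 disappear, and stage 3 becomes a single test function with no cases and no optimisation.

Test functions made of quarter waves and constant pieces already appear, on pumpkin chains, in [5] and [3]. The new observation is that a pigeonhole count finds room for them in $G$ itself.

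The remaining sections are supplements and are not used in the proof of Theorem 1. They establish the following two results.

**Theorem 2.** For every $k\ge1$,
$$
\lambda_k\le\Big(\frac{\pi (n+2k-2)}{2D_V}\Big)^2
\qquad\text{and}\qquad
\lambda_k\le\Big(\frac{\pi (n+2k)}{2D}\Big)^2 .
$$

**Theorem 3.** For every $n\ge2$, the constants in both inequalities of Theorem 1 are best possible. So is the constant in the first inequality of Theorem 2, for every $n\ge 2$ and $k\ge1$.

To my knowledge, the statements for $k\ge2$ and the optimality of the constant $n+2$ have not been recorded before.

## 2. Proof of Theorem 1

The product $\lambda_1D_V^2$ is unchanged by rescaling $G$. For the first inequality we may therefore assume $D_V=n$, and we must show that $\lambda_1\le\pi^2/4$. We say that an edge *leaves* a set of vertices if exactly one of its endpoints lies in that set.

**Pigeonhole.** Choose vertices $x,y$ with $d(x,y)=n$, and call $h(v)=d(x,v)$ the *height* of a vertex $v$. The heights of $x$ and $y$ are $0$ and $n$, and there are only $n-2$ other vertices. So two of the $n$ open intervals $(0,1),\dots,(n-1,n)$ contain no height. Call them $(i,i+1)$ and $(j,j+1)$, with $i<j$, and define disjoint sets of vertices
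$$
A=\{v: h(v)\le i\}\ni x,\qquad B=\{v: h(v)\ge j+1\}\ni y .
$$
By the triangle inequality, an edge is at least as long as the difference between the heights of its endpoints. Hence

> every edge leaving $A$ or $B$ has length at least $1$, and every edge joining $A$ to $B$ has length at least $2$.

**Test function.** On each edge leaving $A$, let $t$ be arclength measured from the endpoint in $A$. Define $f_A\in H^1(G)$ by
$$
f_A=\begin{cases}
1&\text{on $A$ and on the edges with both endpoints in $A$,}\\
\cos(\pi t/2)&\text{on the part $0\le t\le1$ of each edge leaving $A$,}\\
0&\text{elsewhere.}
\end{cases}
$$
Define $f_B$ in the same way. Since $\int_0^1\sin^2(\pi t/2)\,dt=\int_0^1\cos^2(\pi t/2)\,dt$, both functions satisfy
$$
\|f'\|^2\le\frac{\pi^2}{4}\,\|f\|^2.\tag{1}
$$
The edges joining $A$ to $B$ have length at least $2$, so the sets $\{f_A>0\}$ and $\{f_B>0\}$ are disjoint. Thus (1) also holds for the nonzero function
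$$
f=\Big(\int_G f_B\Big)f_A-\Big(\int_G f_A\Big)f_B .
$$
This function has integral zero, so (R) gives $\lambda_1\le\pi^2/4$.

For the second inequality, declare two points at distance $D$ to be vertices. This changes neither $H^1(G)$ nor $\lambda_1$. The graph now has at most $n+2$ vertices and satisfies $D_V=D$, so the first inequality gives the second. ∎

## 3. Higher eigenvalues: proof of Theorem 2

As above, it suffices to prove the first inequality. Rescale so that $D_V=L:=n+2k-2$. Choose vertices $x,y$ at distance $L$, and put $h(v)=d(x,v)$ for each vertex $v$. The same pigeonhole count gives $2k$ intervals
$$
I_r=(a_r,a_r+1),\qquad 0\le a_1<\dots<a_{2k}\le L-1,\quad a_r\in\mathbb Z,
$$
that contain no height of a vertex. Extend $h$ to $G$ by making it affine on each edge. Then $|h'|\le1$, and $h(G)=[0,L]$ because $G$ is connected.

Given real numbers $c_0,\dots,c_k$, set
$$
F(t)=\begin{cases}
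c_{r-1}\cos\frac{\pi}{2}(t-a_{2r-1}),& t\in I_{2r-1},\\[2pt]
c_{r}\sin\frac{\pi}{2}(t-a_{2r}),& t\in I_{2r},
\end{cases}
\qquad r=1,\dots,k.
$$
Extend $F$ continuously to $[0,L]$ by the constants $c_0,0,c_1,0,\dots,0,c_k$ on the successive components of the complement. Since $h$ is onto, the functions $f=F\circ h$ form a $(k+1)$-dimensional subspace of $H^1(G)$.

Suppose that $h$ takes a value in $I_r$ on some edge. Neither endpoint of the edge has its height in $I_r$. So the edge contains a segment $J$ that $h$ maps affinely *onto* $I_r$, with a slope $s$ satisfying $0<|s|\le1$. Then
$$
\int_J|f'|^2=|s|\int_{I_r}|F'|^2=\frac{\pi^2}{4}\,|s|\int_{I_r}F^2=\frac{\pi^2}{4}\,s^2\int_Jf^2\le\frac{\pi^2}{4}\int_Jf^2 .
$$
These segments are disjoint, and $f'=0$ almost everywhere outside them. Hence (1) holds on the whole subspace, and the min–max principle gives $\lambda_k\le\pi^2/4$. ∎

## 4. Sharpness: proof of Theorem 3

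As in [3], we use pumpkin chains with rapidly varying multiplicities. We estimate their eigenvalues by von Below's passage to a difference equation [1], which we derive below. This avoids constructing any eigenfunction.

Given positive integers $m_1,\dots,m_L$, put $m_0=m_{L+1}=0$ and define a graph $C(m_1,\dots,m_L)$ as follows. Its vertices are the integers $j\in[0,L]$ with $m_j\ne m_{j+1}$. Consecutive vertices $i<j$ are joined by $m_j$ parallel edges of length $j-i$.

Each point of this graph has a position $t\in[0,L]$, and exactly $m_j$ edges lie over $(j-1,j)$. Points at positions $t$ and $t'$ are at distance at most $\min(t+t',\,2L-t-t')\le L$. Hence $D=D_V=L$.

**Lemma.** Let $N\ge4$. Suppose that in $C(m_1,\dots,m_L)$ no edge of length greater than $2$ has a parallel edge. Suppose also that $Z\subset\{0,\dots,L\}$ has $k$ elements, and that for each $j=1,\dots,L$,
$$
\{j-1,j\}\cap Z\neq\emptyset\qquad\text{or}\qquad\max(m_{j-1},m_{j+1})\ge Nm_j.\tag{2}
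$$
Then $\sqrt{\lambda_k}\ge\arccos(2/\sqrt N)$.

*Proof.* We may assume $\lambda_k<\pi^2/4$. Let $f$ be an eigenfunction with eigenvalue $\sigma^2$, where $0<\sigma<\pi/2$. On an interval of length at most $2$, a solution of $-u''=\sigma^2u$ is determined by its two end values. So $f$ agrees on parallel edges and is a function $u(t)$ of position alone. Moreover, it is determined by the values $u_j=u(j)$.

The derivative of $u$ at $j$ in the direction of $j\pm1$ is $\sigma(u_{j\pm1}-u_j\cos\sigma)/\sin\sigma$. Put $w_j=m_j+m_{j+1}$. The Kirchhoff condition, or the smoothness of $u$ when $j$ is not a vertex, gives
$$
m_ju_{j-1}+m_{j+1}u_{j+1}=(\cos\sigma)\,w_ju_j,\qquad 0\le j\le L,
$$
where terms with coefficient zero are omitted. This equation also holds for constant $f$, with $\sigma=0$. It says that $z_j=\sqrt{w_j}\,u_j$ is an eigenvector, with eigenvalue $\cos\sigma$, of the symmetric matrix $S$ whose only nonzero entries are
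$$
S_{j-1,j}=S_{j,j-1}=\frac{m_j}{\sqrt{w_{j-1}w_j}},\qquad 1\le j\le L .
$$

Thus $S$ has at least $k+1$ eigenvalues, counted with multiplicity, that are at least $\cos\sqrt{\lambda_k}$. The span of their eigenvectors contains a real unit vector $z$ vanishing on $Z$. By (2), for each $j$ either $z_{j-1}z_j=0$ or $S_{j-1,j}\le N^{-1/2}$. Therefore
$$
\cos\sqrt{\lambda_k}\le\langle Sz,z\rangle=2\sum_{j=1}^LS_{j-1,j}\,z_{j-1}z_j\le\frac1{\sqrt N}\sum_{j=1}^L\big(z_{j-1}^2+z_j^2\big)\le\frac2{\sqrt N}.\qquad∎
$$

The lower bound in the lemma tends to $\pi/2$ as $N\to\infty$. It remains to exhibit chains with the required diameter and number of vertices.

**The bounds involving $D_V$.** For $n=2$, an interval gives equality for every $k$. For $n\ge3$, take
$$
C(\underbrace{1,\dots,1}_{2k-1},\,N,N^2,\dots,N^{n-2},\,N^{n-2}).
$$
Here the powers $N^1,\dots,N^{n-2}$ are listed once and the last is then repeated. This graph has $n$ vertices and $D_V=L=n+2k-2$. The lemma applies with
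$$
Z=\{2r-1:1\le r<k\}\cup\{L-1\}.
$$
Together with Theorem 2, it gives $\lambda_kD_V^2\to\pi^2(n+2k-2)^2/4$ as $N\to\infty$.

**The bound for $\lambda_1$ involving $D$.** For $n\ge2$, take
$$
C(2,\,2N,\dots,2N^{n-1},\,2N^{n-1},\,2).
$$
This graph has $n+2$ vertices and $D=L=n+2$, and the lemma applies with $k=1$ and $Z=\{n\}$. Its two end vertices have degree $2$. Removing them from the vertex set turns the two end pumpkins into loops, and changes neither $D$ nor the spectrum. The resulting graph has $n$ vertices, and $\lambda_1D^2\to\pi^2(n+2)^2/4$ as $N\to\infty$. ∎
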